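\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\begin{document}
\title{A Proof of Lane Formation and its Critical Density\\ in the Social Force Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that lanes emerge in the social force model of pedestrian counterflow, starting from the equations of motion of the individuals and using no closure approximation. The result holds for every desired speed, relaxation time, and initial state, provided that repulsion and fluctuations are sufficiently weak for the given size of the crowd. For the potential $\varepsilon e^{-r/\sigma}$ and a velocity variance $\Theta\ll\varepsilon$, the critical density in wide streets is $\rho_c=\Theta/(\pi\varepsilon\sigma^2)$. Below it the crowd stays mixed. Above it, up to any prescribed density, lanes span the whole street. The degree of separation is the largest solution of $m=\tanh(m\rho/\rho_c)$.
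\end{abstract}

\section*{Introduction}

Two streams of people who meet in a street sort themselves into lanes, although nobody tells them to. {\sc Helbing} and {\sc Moln\'ar} \cite{HM,HM95} showed by simulation that a driving force and mutual repulsion are enough to produce this effect. They reported lanes above a {\em critical density}, even though their {\em social force model} favours neither side of the street. They did not derive this behavior or calculate the critical density.

Lanes have since been simulated in many related models \cite{HFV,DHL,KGW,TT}, and several theories have been proposed. These include continuum equations with a minimum principle \cite{HV}, density functional theory with a phenomenological current \cite{CDL}, and approximate mappings onto equilibrium mixtures \cite{WKK}. The most developed is the {\em kinetic theory} of {\sc Bacik} et al.\ \cite{BBR,BSBR}. It yields growth rates and thresholds from a linear stability analysis of the mixed state at low density. On the rigorous side, stationary lane solutions are known for continuum equations in which side-stepping and cohesion are built in \cite{BHRW}.

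To our knowledge, none of this work proves that the individual equations of motion lead to lanes. Moreover, a linear instability does not tell us where a crowd ends up, and linear stability does not exclude lanes below the threshold.

We settle both questions in the regime of {\em weak repulsion}, where a single encounter deflects a pedestrian only slightly. After recalling the observations and the model, we state three theorems and explain the mechanism behind them. We then derive the long-time distribution of the crowd, the critical density, and the degree of separation. Finally, we draw conclusions for crossing flows and unequal pedestrians.

\section*{Observations}

The following findings from the literature indicate what a theorem should say.
\begin{itemize}
\item[1.] Lanes appear above a certain density and need no preferred side \cite{HM}.
\item[2.] They are destroyed by strong fluctuations \cite{HFV}, and they are predicted to vanish again at very high density \cite{CDL}.
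\item[3.] Differences between individual walking speeds destabilize them \cite{Mou}.
\item[4.] Simulations of driven particles indicate that lanes have a finite extent if the system is enlarged at fixed forces \cite{GL,YJ}.
\end{itemize}
In view of the last point, we let the repulsion become weak {\em before} the crowd is enlarged. In this order of limits a sharp transition exists.

\section*{The Social Force Model for Counterflow}

Consider $N=2n$ pedestrians at places $\vec r_\alpha=(x_\alpha,y_\alpha)$ in a periodic rectangle of length $L$ and width $W$. Their density is $\rho=N/(LW)$. Half of them have the walking direction $s_\alpha=+1$, the others $s_\alpha=-1$. They move according to $d\vec r_\alpha=\vec v_\alpha\,dt$ and
\begin{equation}\label{sfm}
d\vec v_\alpha=\frac{s_\alpha v^0\vec e_x-\vec v_\alpha}{\tau}\,dt-\varepsilon\nabla_{\alpha}\Phi\,dt+\sqrt{\frac{2\varepsilon\theta}{\tau}}\,d\vec b_\alpha ,
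\end{equation}
\[
\Phi=\sum_{\alpha<\beta}V(\vec r_\alpha-\vec r_\beta)+\sum_\alpha V_B(y_\alpha).
\]
\begin{itemize}
\item[1.] The {\em desired speed} $v^0>0$ and the {\em relaxation time} $\tau>0$ are arbitrary.
\item[2.] The {\em repulsion} has strength $\varepsilon$ and is the same for all pairs. We use the circular version of the exponential potential of Ref.~\cite{HM95} and measure lengths in units of its range $\sigma$. Thus $V$ is the sum of $e^{-|\vec r|}$ over all periodic images. The pair force is set to zero at $\vec r=0$.
\item[3.] The {\em border potential} $V_B\ge0$ is a fixed smooth function that vanishes outside a strip of width $w$ around $y=0$. By periodicity it bounds the street on both sides. The case $V_B=0$ is allowed.
\item[4.] The {\em fluctuations} come from independent planar {\sc Brownian} motions $\vec b_\alpha$. A lone pedestrian has the velocity variance $\Theta=\varepsilon\theta$ per component. We call $\theta>0$ the {\em noise level}.
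\end{itemize}
The forces $\nabla_\alpha\Phi$ are bounded, so by {\sc Girsanov}'s theorem (\ref{sfm}) has a weak solution that is unique in law. We always assume $L,W\ge10$ and $W\ge2w$. Then $V(0)\le2$ and $\omega:=W/(W-w)\le2$.

To measure lanes we introduce the {\em lateral profiles} of the two groups,
\[
\hat p=\frac Wn\sum_{s_\alpha=+1}\delta_{y_\alpha},\qquad
\hat q=\frac Wn\sum_{s_\alpha=-1}\delta_{y_\alpha},
\]
and the scalar product $(f,g)=W^{-1}\int_0^Wfg\,dy$ with norm $\|\cdot\|$. Put
\[
K(y)=\int_0^LV(x,y)\,dx,\qquad \K f(y)=\frac1{2\pi}\int_0^WK(y-y')f(y')\,dy' .
\]
The function $K$ is continuous and independent of $L$. It is the $W$-periodic sum of a positive function bounded by $4e^{-|y|/2}$. The operator $\K$ is a local average. Its eigenvalues are $(1+k^2)^{-3/2}\in(0,1]$ for the wave numbers $k\in(2\pi/W)\mathbb Z$. Writing $\|f\|_\K^2=(f,\K f)$, we therefore have $\|\K f\|\le\|f\|_\K\le\|f\|$.

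The {\em lane order parameter} $\Psi$ and the {\em encounter intensity} $\Omega$ are
\[
\Psi=\tfrac14\|\hat p-\hat q\|_\K^2=\frac{W}{2\pi N^2}\sum_{\alpha,\beta}s_\alpha s_\beta K(y_\alpha-y_\beta),
\qquad \Omega=(\hat p,\K\hat q).
\]
A randomly scattered crowd has $\Psi$ of order $W/N$ and $\Omega\approx1$. Two wide, pure, evenly filled lanes have $\Psi\approx1$ and $\Omega\approx0$. The profiles are averages over the full length $L$, so $\Psi$ detects order along the whole street. Expanding the squares gives
\begin{equation}\label{po}
\Psi+\Omega-1=\tfrac14\|\hat p+\hat q-2\|_\K^2\ge0 .
\end{equation}
Hence $\Omega$ can fall below $1$ only if the walking directions separate.

\section*{Self-Organization of Lanes}

Let $H_+$ and $H_-$ be the sums of $V$ over the pairs within each group, and let $H_B=\sum_\alpha V_B(y_\alpha)$. Define
\begin{equation}\label{rc}
\rho_c=\theta/\pi,\qquad \kappa=\rho/\rho_c .
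\end{equation}
In the original units, $\rho_c=\Theta/(\pi\varepsilon\sigma^2)$. The {\em effective potential} of the crowd is
\begin{equation}\label{H}
H=H_++H_-+H_B+\frac1L\sum_{s_\alpha=+1,\,s_\beta=-1}K(y_\alpha-y_\beta)
=H_++H_-+H_B+n\kappa\theta\,\Omega .
\end{equation}
Let $P$ be the distribution of $r=(\vec r_1,\dots,\vec r_N)$ with density $Z^{-1}e^{-H/\theta}$ relative to the uniform probability distribution. We denote its mean values by $\langle\cdot\rangle$.

\begin{theorem}[Long-time distribution]
Fix $N,L,W,V_B,\theta,v^0,\tau$. There is a constant $C$ such that
\[
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\E f(r(t))\,dt-\langle f\rangle\Big|\le C\varepsilon^{1/4}
\]
for $0<\varepsilon\le1$, every initial state, and every $f$ with $|f|\le1$ and {\sc Lipschitz} constant at most $1$. If further non-anticipating forces of size at most $\varepsilon\zeta$ are added to (\ref{sfm}), where $\zeta\le1$, the bound becomes $C(\varepsilon^{1/4}+\zeta)$.
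\end{theorem}

\begin{theorem}[Critical density]
Fix $0<\delta<1$ and $\rho_{\max}>0$. There are positive constants $\psi,\theta_0,C$, depending only on $\delta$, $\rho_{\max}$, and $V_B$, such that the following holds for $\theta\le\theta_0$, $W\ge C\theta^{-3/2}$, and every $L$.
\begin{itemize}
\item[1.] If $\rho\le(1-\delta)\rho_c$, the crowd is mixed: $\langle\Psi\rangle\le CW/N$.
\item[2.] If $(1+\delta)\rho_c\le\rho\le\rho_{\max}$, there are lanes:
\[
P(\Psi\le\psi)\le P(\Omega\ge1-\psi)\le e^{-\psi n}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Degree of separation]
Fix $\kappa>0$ and $\delta>0$, and let $m$ be the largest solution of $m=\tanh(\kappa m)$. There are $\theta_1,W_1>0$ such that, for $\theta\le\theta_1$, $W\ge W_1$, and $\rho=\kappa\rho_c$,
\[
P\big(|\Psi-m^2|+|\Omega-(1-m^2)|\ge\delta\big)\to0\qquad\mbox{as }L\to\infty .
\]
\end{theorem}

Theorem 1 turns the other two into statements about the motion (\ref{sfm}), because the indicator of a closed set is a decreasing limit of {\sc Lipschitz} functions. For example, take any crowd covered by part 2 of Theorem 2. For all sufficiently small $\varepsilon>0$ and {\em every} initial state, the expected long-run fraction of time with $\Psi\le\psi$ is at most $2e^{-\psi n}$. Since $P$ is symmetric under exchange of the two groups, the sides are chosen spontaneously.

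By Theorem 3 the order sets in continuously, with $\Psi\approx3(\rho/\rho_c-1)$ just above the threshold. At twice the critical density, the encounter intensity has fallen to about 8\% of its value in a mixed crowd.

The usual explanation of lanes is that they reduce the number of avoidance maneuvers \cite{HM,HV}. The factor $e^{-n\kappa\Omega}$ in $P$ makes this idea exact, and (\ref{H}) shows how identical forces can distinguish the groups. Oncoming pedestrians sweep past, so their potential is felt with its full weight $\int V/\theta=2\pi/\theta$. Pedestrians who walk together have time to keep their distance, so they merely exclude a certain area. From $1-e^{-x}\le\sqrt x$ and $\int\sqrt V\le8\pi$ we obtain
\begin{equation}\label{excl}
\frac n{LW}\int\big(1-e^{-V/\theta}\big)\,d\vec r\le4\kappa\sqrt\theta,
\qquad\mbox{whereas}\qquad \frac n{LW}\int\frac V\theta\,d\vec r=\kappa .
\end{equation}
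At low noise, the second cost overcomes the entropy of mixing when $\kappa>1$.

That fast driving can produce an effective mean-field equilibrium is known from lattice models \cite{vBS,Hucht}. The limiting free energy behind Theorem 3 is that of the mean-field {\sc Widom--Rowlinson} mixture \cite{WR,KK}, in which like particles are {\em assumed} not to interact. Here this structure is derived from (\ref{sfm}), and Theorem 2 reaches densities at which it is no longer valid.

\section*{Derivation of the Long-Time Distribution}

We prove Theorem 1 by averaging over the walking motion. In this section $C$ denotes constants that do not depend on $\varepsilon$, $\zeta$, the initial state, or the smoothing length $\ell\le1$. The symbol $\|\cdot\|_1$ denotes the total variation norm of a measure.

Let $S=(s_\alpha\vec e_x)_\alpha$, $u=v-v^0S$, and $F=-\nabla\Phi$, and let $\varepsilon g$ be the additional force. The deviation $u$ relaxes linearly under a force of order $\varepsilon$ and noise of order $\sqrt\varepsilon$. Hence $\limsup_{t\to\infty}\E|u|\le C\sqrt\varepsilon$. The anticipated places $z=r+\tau u$ obey exactly
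\[
dz=v^0S\,dt+\varepsilon\tau\,(F(r)+g)\,dt+\sqrt{2\varepsilon\theta\tau}\,db .
\]
Every sequence $T\to\infty$ has a subsequence along which the measures
\[
\varphi\mapsto\frac1T\int_0^T\E\,\varphi(z)\,dt,\qquad
\varphi\mapsto\frac1T\int_0^T\E\,[\varphi(z)(F(r)+g)]\,dt
\]
converge weakly. Call the limits $\mu$ and $J$. Then $|J|\le C\mu$, and {\sc It\^o}'s formula gives, in the sense of distributions,
\begin{equation}\label{fp}
\frac{v^0}{\varepsilon\tau}\,S\cdot\nabla\mu=\nabla\cdot(\theta\nabla\mu-J).
\end{equation}

\begin{itemize}
\item[1.] {\em Regularity, uniformly in $\varepsilon$.} We use an argument of {\sc Bogachev} and {\sc R\"ockner} \cite{BR}. Let $\mu_\ell$ and $J_\ell$ be the convolutions with a periodic {\sc Gaussian} of width $\ell$. They also satisfy (\ref{fp}) and $|J_\ell|\le C\mu_\ell$. Multiply the equation by $\ln\mu_\ell$ and integrate. The left side vanishes, so
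\[
\theta\|\nabla\mu_\ell\|_1^2\le\theta\int\frac{|\nabla\mu_\ell|^2}{\mu_\ell}
=\int\frac{J_\ell\cdot\nabla\mu_\ell}{\mu_\ell}\le C\|\nabla\mu_\ell\|_1 .
\]
Thus $\mu$ has a density of bounded variation, with $\|\nabla\mu\|_1\le C$. It follows that $\|\mu-\mu_\ell\|_1\le C\ell$, and that each difference $x_\alpha-x_\beta$ has a density bounded by $C$. In particular $\mu(D_\ell)\le C\ell$, where $D_\ell$ is the closed set on which some pair has distance at most $\ell$.

\item[2.] {\em Removal of inertia.} Cutting off the pair forces near the origin gives a bounded field $F^\ell$ that equals $F$ outside $D_\ell$ and has {\sc Lipschitz} constant $C/\ell$. Considering the cases $\tau|u|\le\ell/2$ and $\tau|u|>\ell/2$ separately, we find
\[
|F(r)-F^\ell(z)|\le C|u|/\ell+C\,\mathbf 1_{D_{2\ell}}(z).
\]
We pass to the weak limit and use $\|(F^\ell-F)\mu\|_1\le C\ell$. This gives
\[
\|J-F\mu\|_1\le C(\sqrt\varepsilon/\ell+\ell+\zeta).
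\]

\item[3.] {\em Averaging.} Let a bar denote the average over the shifts $z\mapsto z+tS$, $0\le t\le L$. These shifts have period $L$. They leave $H_\pm$ and $H_B$ unchanged and move opposite pedestrians past each other, so $\bar\Phi=H$. Equation (\ref{fp}) and step 1 give $\|S\cdot\nabla\mu_\ell\|_1\le C\varepsilon/\ell$. Therefore $\|\mu-\bar\mu\|_1\le C(\ell+\varepsilon/\ell)$. Choosing $\ell=\varepsilon^{1/4}$, we obtain
\[
\bar J=-\bar\mu\nabla H+J',\qquad \|J'\|_1+\|\mu-\bar\mu\|_1\le C(\varepsilon^{1/4}+\zeta).
\]
Averaging removes the left side of (\ref{fp}). For smooth $\varphi$ there remains
\begin{equation}\label{weak}
\int(\theta\Delta\varphi-\nabla H\cdot\nabla\varphi)\,d\bar\mu=-\int\nabla\varphi\cdot dJ' .
\end{equation}

\item[4.] {\em Identification of the limit.} The equation $\theta\Delta\varphi-\nabla H\cdot\nabla\varphi=f-\langle f\rangle$ takes divergence form after multiplication by $e^{-H/\theta}$, so the {\sc Lax--Milgram} theorem solves it. Since $\nabla H$ is bounded, repeated use of the $L^p$ estimates for the {\sc Laplacian} \cite{GT} gives $\|\varphi\|_{W^{2,p}}\le C_p$ for all $p<\infty$. Hence $\nabla\varphi$ and $\Delta\varphi$ are bounded by $C$. As $\bar\mu$ has a density, (\ref{weak}) extends to this $\varphi$ by smoothing and dominated convergence. It yields $|\int f\,d\bar\mu-\langle f\rangle|\le C\|J'\|_1$.
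\end{itemize}
Finally, $|f(r)-f(z)|\le\tau|u|$. This proves Theorem 1. \hfill$\Box$

\section*{Derivation of the Critical Density}

From now on, constants $C$ do not depend on $n$, $L$, $W$, or $\theta$.

\subsection*{Mixing below the critical density}

We show that the response of one group to the other is a contraction. The use of square roots of densities for this purpose is borrowed from {\sc Michelen} and {\sc Perkins} \cite{MP}.

We also need an inequality of {\sc Wu} \cite[Theorem 2.1]{Wu}. Consider finitely many random variables. Suppose that changing variable $\beta$ alters the conditional probability of any event for variable $\alpha$, given all the others, by at most $c_{\alpha\beta}$. If $\sum_\beta c_{\alpha\beta}\le c<1$ for all $\alpha$, then every square integrable function $X$ of the variables satisfies
\[
(1-c)\,{\rm Var}\,X\le\sum_\alpha\E\,{\rm Var}_\alpha X .
\]
Here ${\rm Var}_\alpha$ is the conditional variance given all variables except $\alpha$.

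For a profile $q\ge0$ with $(1,q)\le1$, let $\nu_q$ be proportional to $e^{-V_B/\theta-\kappa\K q}$ with $(1,\nu_q)=1$. We have $\nu_0\le\omega$, so {\sc Jensen}'s inequality gives $(\nu_0,e^{-\kappa\K q})\ge e^{-\kappa\omega}$. Hence $\nu_q\le\omega e^{\kappa\omega}e^{-\kappa\K q}$. Let $P_q$ be the distribution of one group with weight $e^{-H_+/\theta}\prod_\alpha\nu_q(y_\alpha)$, and let $R(q)$ be its mean profile. By (\ref{H}), the conditional distribution of the first group, given the second, is $P_{\hat q}$. The same holds with the groups exchanged.

Put $\eta=4\kappa\omega e^{\kappa\omega}\sqrt\theta$ and suppose $\eta<1/3$. Under $P_q$, the conditional density of $\vec r_\alpha$ relative to $d\vec r/(LW)$ is
\[
\nu_q(y_\alpha)\prod_{\beta\ne\alpha}e^{-V(\vec r_\alpha-\vec r_\beta)/\theta}
\]
divided by its integral. By (\ref{excl}), each factor removes a mass of at most $\eta/n$. The integral is therefore at least $1-\eta$. So this conditional density, and with it $R(q)$, is at most
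\begin{equation}\label{M}
Me^{-\kappa\K q},\qquad M=\omega e^{\kappa\omega}/(1-\eta).
\end{equation}
Two unnormalized densities with $\int h\ge\int h'$ give probabilities that differ by at most $\int(h-h')_+/\int h$. Hence $c_{\alpha\beta}\le\eta/(n(1-\eta))$, and {\sc Wu}'s inequality yields
\begin{equation}\label{var}
{\rm Var}_{P_q}\sum_\alpha f(y_\alpha)\le\Lambda n\,(R(q),f^2),\qquad\Lambda=\frac{1-\eta}{1-2\eta}.
\end{equation}

Now let $q_t$ be a path of profiles and $p_t=R(q_t)$. Differentiation gives
\[
(f,\dot p_t)=-\frac\kappa n\,{\rm Cov}\Big(\sum_\alpha f(y_\alpha),\ \sum_\alpha\K\dot q_t(y_\alpha)\Big).
\]
We take $f=\dot p_t/p_t$ and apply the {\sc Cauchy--Schwarz} inequality and (\ref{var}):
\begin{equation}\label{der}
4\|\partial_t\sqrt{p_t}\|^2\le\kappa^2\Lambda^2\,\big(p_t,(\K\dot q_t)^2\big).
\end{equation}
This is used for two paths from $q_0$ to $q_1$.
\begin{itemize}
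\item[1.] On the straight path, $p_t\le M$ gives
\begin{equation}\label{lip}
\|\sqrt{R(q_1)}-\sqrt{R(q_0)}\|\le\tfrac12\kappa\Lambda\sqrt M\,\|q_1-q_0\|_\K .
\end{equation}
\item[2.] For bounded profiles, take $\sqrt{q_t}=\sqrt{q_0}+tD$ with $D=\sqrt{q_1}-\sqrt{q_0}$. Then $(1,q_t)\le1$, and {\sc Cauchy--Schwarz} gives $(\K\dot q_t)^2\le4\,\K q_t\,\K(D^2)$. From (\ref{M}) and $xe^{-x}\le1/e$ we have $p_t\,\kappa\K q_t\le M/e$. Thus (\ref{der}) implies
\begin{equation}\label{con}
\|\sqrt{R(q_1)}-\sqrt{R(q_0)}\|\le\gamma\|\sqrt{q_1}-\sqrt{q_0}\|,\qquad
\gamma^2=\frac{\kappa\Lambda^2M}{e}\le\frac{\kappa\omega e^{\kappa\omega-1}}{1-3\eta}.
\end{equation}
\end{itemize}
Let $\kappa\le1-\delta$ and $W\ge2w/\delta$. Then $\kappa\omega\le(1-\delta)/(1-\delta/2)<1$. For small $\theta$, therefore, $\gamma$ is below a constant less than $1$ that depends only on $\delta$.

Set $p=R(\hat q)$, $q=R(\hat p)$, and $d=\|\hat p-p\|_\K+\|\hat q-q\|_\K$. We compare $R(\hat q)$, $R(q)$, $R(p)$, $R(\hat p)$ in this order, using (\ref{lip}), (\ref{con}), and (\ref{lip}). This gives
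\[
\|\sqrt p-\sqrt q\|\le\gamma\|\sqrt p-\sqrt q\|+Cd .
\]
Consequently,
\[
2\sqrt\Psi\le d+\|p-q\|\le d+2\sqrt M\,\|\sqrt p-\sqrt q\|\le Cd .
\]
But $p$ is the conditional mean of $\hat p$ given the second group, and likewise for $q$. Applying (\ref{var}) to $\cos ky$ and $\sin ky$, we find
\[
\langle d^2\rangle\le\frac{4\Lambda}n\sum_k(1+k^2)^{-3/2}\le\frac{CW}N .
\]
This proves part 1 of Theorem 2. \hfill$\Box$

\subsection*{Lanes above the critical density}

Let $E_0\ge0$ be the minimum of $H_+$. By (\ref{H}),
\begin{equation}\label{tail}
P(\Omega\ge1-\psi)\le Z^{-1}\exp\big[-2E_0/\theta-n\kappa(1-\psi)\big].
\end{equation}
It remains to bound $Z$ from below, which we do by constructing lanes. One construction serves at moderate densities and another at high densities. Write $I(m)=(1+m)\ln(1+m)+(1-m)\ln(1-m)$.

\begin{lemma}
Let $0\le m<1$ and $\kappa\sqrt\theta\le1/32$. With $C$ depending only on $m$ and $w$,
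\[
-\frac1n\ln Z\le I(m)+\kappa(1-m^2)+C(1+\kappa)\big(\kappa\sqrt\theta+1/W\big).
\]
\end{lemma}

\noindent{\em Proof.} Split the street outside the border strip into two lanes of equal width. Let $p$ equal $\omega(1+m)$ on the first, $\omega(1-m)$ on the second, and $0$ on the border strip. Define $q$ with the lanes exchanged. Then
\[
(p,\ln p)+(q,\ln q)=I(m)+2\ln\omega,\qquad (p,\K q)\le1-m^2+C/W .
\]
The second relation holds because $\K q-q$ decays exponentially away from the jumps of $q$.

Place the members of the first group one after another. Each receives a density proportional to $p(y_\alpha)\prod_{\beta<\alpha}e^{-V(\vec r_\alpha-\vec r_\beta)/\theta}$. Since $p\le4$, (\ref{excl}) shows that every normalizing integral is at least $1-\eta'$, where $\eta'=16\kappa\sqrt\theta\le1/2$. Each $y_\alpha$ therefore has a density of at most $p/(1-\eta')$, which differs from $p$ by at most $4\eta'$ in $L^1$. Place the second group independently in the same way, using $q$.

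The resulting joint density $Q$ satisfies
\[
Q\le(1-\eta')^{-2n}e^{-(H_++H_-)/\theta}\prod_{s_\alpha=+1}p(y_\alpha)\prod_{s_\beta=-1}q(y_\beta),
\]
and $H_B=0$ on its support. {\sc Jensen}'s inequality $-\ln Z\le\E_Q(\ln Q+H/\theta)$ now gives
\[
-\frac1n\ln Z\le(p,\ln p)+(q,\ln q)+C\eta'+\frac{\kappa\,(p,\K q)}{(1-\eta')^2},
\]
which implies the claim. \hfill$\Box$

\medskip
At high density, pedestrians of the same direction repel each other strongly, and their best arrangement is not known explicitly. The next construction does not require us to know it.

\begin{lemma}
There are $c,C>0$, depending only on $\rho_{\max}$ and $V_B$, such that for $\rho\le\rho_{\max}$
\[
-\ln Z\le2E_0/\theta+n\kappa(1-3c)+CL/\theta+2n\ln(C/\rho).
\]
\end{lemma}

\noindent{\em Proof.} Put $A=\kappa\theta=\pi\rho=2\pi n/(LW)$.
\begin{itemize}
\item[1.] {\em Superposition.} Let $\vec a_1,\dots,\vec a_n$ minimize $H_+$. Moving one point to a uniformly random place cannot lower $H_+$, so
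\begin{equation}\label{loc}
\sum_{j\ne i}V(\vec a_i-\vec a_j)\le A\qquad\mbox{for every }i .
\end{equation}
Hence $2E_0\le nA$, and a unit square contains at most $1+e^{\sqrt2}A$ points. Add the copy $\vec a_j'=\vec a_j+\vec\xi$, where the shift $\vec\xi$ is uniformly random. Let $U$ be the sum of $V$ over all pairs of these $2n$ points. Its mean is $2E_0+nA$.

\item[2.] {\em Keeping distance.} Let $\ell=1/(48(1+\pi\rho_{\max}))$. Call $(i,j)$ {\em close} if $|\vec a_i-\vec a_j'|\le\ell/4$. Move every $\vec a_i$ that belongs to a close pair by $\pm\ell\vec e_x$, with independent fair signs. For each close pair, the term of the nearest image drops by at least $e^{-\ell/4}-e^{-3\ell/4}\ge\ell/4$.

For all other terms, the convexity of $|\vec r|$ gives
\[
\tfrac12\big(e^{-|\vec r+\ell\vec e_x|}+e^{-|\vec r-\ell\vec e_x|}\big)\le e^{-|\vec r|}\cosh\ell .
\]
A term with one or two moved points thus grows on average by a fraction of at most $\cosh^2\ell-1\le2\ell^2$. We also have $V(\vec r+\vec h)\le e^{|\vec h|}V(\vec r)$. Applying (\ref{loc}) to a moved point and to its close partner, we see that the terms containing this point initially sum to at most
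\[
A+e^{\ell/4}(A+2)\le3(A+1).
\]
The mean cost per moved point is therefore at most $6\ell^2(A+1)\le\ell/8$. So every close pair brings a mean net gain of at least $\ell/8$.

The mean number of close pairs is $n^2\pi\ell^2/(16LW)=nA\ell^2/32$. Hence some outcome has
\[
U\le2E_0+nA(1-4c),\qquad c=\ell^3/1024 .
\]
It has at most $M'$ points in any unit square, where $M'$ depends only on $\rho_{\max}$.

\item[3.] {\em Assignment of directions.} Sort these points by $y\in[0,W)$. Give the first $n$ the direction $+1$ and the others $-1$. This produces two lanes with $H_++H_-\le U$. A strip of unit width along the street contains at most $CL$ points. Every opposite pair, periodic images included, is separated by one of the two edges of the first lane. Therefore
\[
nA\,\Omega\le\frac{(CL)^2}L\cdot2\sum_{i,j\ge0}4e^{-(i+j)/2}\le C'L .
\]

\item[4.] {\em Counting nearby configurations.} Choose $h\le1$ with $2(e^{3h}-1)=c$. Divide the rectangle into equal cells with sides between $h/2$ and $h$. Consider all configurations that have, in every cell, the same numbers of each direction as in step 3. By the multinomial formula and $n!\ge(n/e)^n$, their uniform probability is at least $(\rho h^2/(8eM'))^{2n}$.

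After relabelling, their relative positions differ from those of step 3 by at most $3h$. So $V$ and $K$ grow by at most a factor $e^{3h}$. Moreover $H_B\le CL$. Using $2E_0\le nA$, we get $H\le2E_0+nA(1-3c)+CL$ on this set, and the claim follows. \hfill$\Box$
\end{itemize}

We now prove part 2 of Theorem 2. First let $1+\delta\le\kappa\le\theta^{-1/4}$. Since $I(m)=m^2+O(m^4)$, we can fix $m>0$ such that
\[
3\psi_1:=m^2-I(m)/(1+\delta)>0 .
\]
Then $I(m)+\kappa(1-m^2)\le\kappa(1-3\psi_1)$. The error term in Lemma 1 is at most $2C\kappa(\theta^{1/4}+1/W)$, which is below $\kappa\psi_1$ for small $\theta$ and large $W$. Thus (\ref{tail}) gives $P(\Omega\ge1-\psi_1)\le e^{-n\kappa\psi_1}$.

Next let $\kappa\ge\theta^{-1/4}$ and $\rho\le\rho_{\max}$, so that $\rho\ge\theta^{3/4}/\pi$. Divided by $n\kappa$, the last two terms in Lemma 2 are at most
\[
\frac{C}{\theta^{3/2}W}+2\theta^{1/4}\ln\big(C\theta^{-3/4}\big).
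\]
This is below $c$ if $\theta$ is small and $\theta^{3/2}W$ is large. Then (\ref{tail}) gives $P(\Omega\ge1-c)\le e^{-n\kappa c}$. We take $\psi=\min(\psi_1,c)$. By (\ref{po}), $\Psi\le\psi$ implies $\Omega\ge1-\psi$, and the proof is complete. \hfill$\Box$

\subsection*{The degree of separation}

Let $m$ be as in Theorem 3. Fix $W$ and a small $\theta$, and let $L\to\infty$. Pairs of profiles form a compact space in the weak topology, and $\Psi$ and $\Omega$ are continuous on it. It suffices to locate the support of any limiting distribution of $(\hat p,\hat q)$. Define
\[
\mathcal F(p,q)=(p,\ln p)+(q,\ln q)+\kappa(p,\K q),
\]
with the value $\infty$ for profiles without a density. This functional is lower semicontinuous. For independent uniform places and a closed set $\mathcal A$, the theorems of {\sc Sanov} and {\sc Varadhan} \cite{DZ} give
\[
\limsup_{n\to\infty}\frac1n\ln\E\big[e^{-n\kappa\Omega}\,\mathbf 1_{\mathcal A}(\hat p,\hat q)\big]\le-\inf_{\mathcal A}\mathcal F .
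\]
We combine this with $H\ge n\kappa\theta\Omega$ and Lemma 1. It follows that every pair $(p,q)$ in the support satisfies
\begin{equation}\label{near}
\mathcal F(p,q)\le I(m)+\kappa(1-m^2)+C_\kappa(\sqrt\theta+1/W).
\end{equation}
The bound (\ref{M}) did not require $\kappa<1$. It shows that the number of members of a group in a strip of width $h$ is stochastically dominated by a binomial variable with parameters $n$ and $\min(1,Mh/W)$. Hence $p,q\le M\le3e^{2\kappa}$ on the support.

Let $(Y,Y')$ have the density $K(y-y')/(2\pi W)$. Both marginals are uniform, so $\mathcal F(p,q)=\E\,G(p(Y),q(Y'))$, where
\[
G(a,b)=a\ln a+b\ln b+\kappa ab-\lambda(a+b-2),\qquad\lambda=1+\kappa+\tfrac12\ln(1-m^2).
\]
The function $G$ tends to infinity at infinity and has inward slope $-\infty$ on the axes. Its minimum is therefore attained at a solution of
\[
\ln a+\kappa b=\lambda-1=\ln b+\kappa a .
\]
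The points $(1\pm m,1\mp m)$ are solutions, and there is exactly one solution with $a=b$. For a solution with $a>b$, put $u=\frac12\ln(a/b)=\frac\kappa2(a-b)$. Then $\kappa a=ue^u/\sinh u$, $\kappa b=ue^{-u}/\sinh u$, and
\begin{equation}\label{chi}
\lambda-1+\ln\kappa=\ln(u/\sinh u)+u\coth u .
\end{equation}
The right side increases strictly from $1$, since its derivative is $1/u-u/\sinh^2u>0$.
\begin{itemize}
\item[1.] If $\kappa\le1$, then $m=0$ and the left side of (\ref{chi}) is $\kappa+\ln\kappa\le1$. So $(1,1)$ is the only solution.
\item[2.] If $\kappa>1$, then $m>0$. The left side exceeds $1$, and $(1\pm m,1\mp m)$ are the only solutions with $a\ne b$. The solution with $a=b$ has $\ln(\kappa a)+\kappa a>1$, hence $\kappa a>1$, and is a saddle point.
\end{itemize}
In both cases $G$ is minimal exactly at $(1\pm m,1\mp m)$, with value $I(m)+\kappa(1-m^2)$. At these points $ab=1-m^2$ and $a+b=2$. By (\ref{near}) and the compactness of $[0,3e^{2\kappa}]^2$, we conclude that
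\[
\Omega=\E\,p(Y)q(Y')\to1-m^2,\qquad \E\,(p(Y)+q(Y')-2)^2\to0,
\]
uniformly on the support, as $\sqrt\theta+1/W\to0$. Finally, (\ref{po}) and $\|\cdot\|_\K\le\|\cdot\|$ give
\begin{align*}
0\le4(\Psi+\Omega-1)&\le\|p-1\|^2+\|q-1\|^2+2\big(p-1,\K(q-1)\big)\\
&=\E\,(p(Y)+q(Y')-2)^2 .
\end{align*}
Thus $\Psi\to m^2$, which proves Theorem 3. \hfill$\Box$

\section*{Consequences for Other Pedestrian Flows}

\begin{itemize}
\item[1.] {\em Crossing flows.} Suppose two groups in an open area ($V_B=0$) have different desired velocities $\vec v_\pm^{\,0}$. Align the periodic rectangle with $\vec v_+^{\,0}-\vec v_-^{\,0}$. In the frame moving with the mean desired velocity, the model is exactly (\ref{sfm}) with $v^0=|\vec v_+^{\,0}-\vec v_-^{\,0}|/2$. The theorems therefore establish the moving stripes known from simulations \cite{DL,TT}. These run parallel to the difference of the desired velocities, and their critical density does not depend on the crossing angle.

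\item[2.] {\em Small deviations from the model.} By the last statement of Theorem 1, the lanes of a given crowd survive any additional forces with sufficiently small $\zeta$. Examples are a weak field-of-view effect or a spread of desired speeds up to $\varepsilon\tau\zeta$.

\item[3.] {\em Widely differing speeds.} Suppose instead that the desired speeds $v_\alpha^0$ are rationally independent and stay fixed as $\varepsilon\to0$. Then there are no lanes at any density.

Indeed, steps 1 and 2 in the proof of Theorem 1 are unchanged, and step 1 makes the densities $\mu$ precompact in $L^1$. By (\ref{fp}), every limit is invariant under free walking, hence independent of all $x_\alpha$. The rest of the proof applies, without a rate, with the bar denoting the average over all $x_\alpha$. Every pair then interacts through $K/L$, so the limiting distribution is symmetric under all permutations of the pedestrians. Since $\sum_{\alpha\ne\beta}s_\alpha s_\beta=-N$, we get $\langle\Psi\rangle\le WK(0)/(2\pi N)$. With weak repulsion, lanes thus require a common {\em speed} as well as a common direction. This agrees qualitatively with Ref.~\cite{Mou}.
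\end{itemize}

\section*{Summary and Outlook}

For the social force model with weak repulsion we have derived 1.\ the long-time distribution of the crowd from any initial state, 2.\ the critical density $\Theta/(\pi\varepsilon\sigma^2)$ for low noise and wide streets, with mixing below it and lanes above it, and 3.\ the degree of separation in the fully developed state. In this regime, the lane formation reported in Ref.~\cite{HM} is now a quantitative theorem.

The scope of the result is limited in several ways. The admissible repulsion strength depends on the size of the crowd, and the constants are far from optimal. The potential is soft, so oncoming pedestrians can overlap. We therefore do not claim that (\ref{rc}) is accurate for parameters calibrated to real crowds, where a single encounter causes a large deflection. Such strong encounters remain open, as do the number of lanes and the time needed to form them. The same is true of the oscillations at narrow passages and the roundabout traffic described in Ref.~\cite{HM}.

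\begin{thebibliography}{99}
\bibitem{HM} D. Helbing and P. Moln\'ar, Self-organization phenomena in pedestrian crowds, arXiv:cond-mat/9806152.
\bibitem{HM95} D. Helbing and P. Moln\'ar, Phys. Rev. E {\bf 51}, 4282 (1995).
\bibitem{HFV} D. Helbing, I. J. Farkas, and T. Vicsek, Phys. Rev. Lett. {\bf 84}, 1240 (2000).
\bibitem{DHL} J. Dzubiella, G. P. Hoffmann, and H. L\"owen, Phys. Rev. E {\bf 65}, 021402 (2002).
\bibitem{KGW} K. Klymko, P. L. Geissler, and S. Whitelam, arXiv:1602.01878.
\bibitem{TT} A. Tordeux and C. Totzeck, Multi-scale description of pedestrian collective dynamics with port-Hamiltonian systems, arXiv:2211.06503.
\bibitem{HV} D. Helbing and T. Vicsek, Optimal self-organization, New J. Phys. {\bf 1}, 13 (1999).
\bibitem{CDL} J. Chakrabarti, J. Dzubiella, and H. L\"owen, Europhys. Lett. {\bf 61}, 415 (2003); arXiv:cond-mat/0403475.
\bibitem{WKK} C. W. W\"achtler, F. Kogler, and S. H. L. Klapp, Lane formation in a driven attractive fluid, arXiv:1607.05097.
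\bibitem{BBR} K. A. Bacik, B. S. Bacik, and T. Rogers, Lane nucleation in complex active flows, Science {\bf 379}, 923 (2023).
\bibitem{BSBR} K. A. Bacik, G. Sobota, B. S. Bacik, and T. Rogers, Order--disorder transition in multidirectional crowds, Proc. Natl. Acad. Sci. USA {\bf 122}, e2420697122 (2025).
\bibitem{BHRW} M. Burger, S. Hittmeir, H. Ranetbauer, and M.-T. Wolfram, Lane formation by side-stepping, SIAM J. Math. Anal. {\bf 48}, 981 (2016).
\bibitem{Mou} M. Moussa\"{\i}d et al., Traffic instabilities in self-organized pedestrian crowds, PLoS Comput. Biol. {\bf 8}, e1002442 (2012).
\bibitem{GL} T. Glanz and H. L\"owen, J. Phys.: Condens. Matter {\bf 24}, 464114 (2012).
\bibitem{YJ} H. Yu and R. L. Jack, Competition between lanes and transient jammed clusters in driven binary mixtures, arXiv:2305.05990.
\bibitem{vBS} H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. {\bf 53}, 806 (1984).
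\bibitem{Hucht} A. Hucht, Phys. Rev. E {\bf 80}, 061138 (2009).
\bibitem{WR} B. Widom and J. S. Rowlinson, J. Chem. Phys. {\bf 52}, 1670 (1970).
\bibitem{KK} Y. Kozitsky and M. Kozlovskii, A phase transition in a Widom--Rowlinson model with Curie--Weiss interaction, arXiv:1801.01428.
\bibitem{BR} V. I. Bogachev and M. R\"ockner, J. Funct. Anal. {\bf 133}, 168 (1995).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Chap. 9.
\bibitem{MP} M. Michelen and W. Perkins, Analyticity for classical gasses via recursion, arXiv:2008.00972.
\bibitem{Wu} L. Wu, Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition, Ann. Probab. {\bf 34}, 1960 (2006).
\bibitem{DZ} A. Dembo and O. Zeitouni, {\em Large Deviations Techniques and Applications} (Springer, 1998), Secs. 4.3 and 6.2.
\bibitem{DL} J. Dzubiella and H. L\"owen, arXiv:cond-mat/0208103.
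\end{thebibliography}
\end{document}
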